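# Fractional Chern-Simons Levels and M2-branes on the Exceptional $\mathcal N=5$ Orbifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** M2-branes on $\mathbb C^4/\Gamma$, with $\Gamma\subset SU(2)$ acting diagonally, preserve $\mathcal N\ge5$ supersymmetry. Their world-volume theories have been known only for cyclic and binary dihedral $\Gamma$. We construct gauge theories for the binary tetrahedral, octahedral and icosahedral groups, for any number $N$ of branes. They are $\mathcal N=3$ Chern-Simons theories of $U(dN)\times U((d-1)N)$, $d=3,4,6$, whose effective levels $1/d$ and $-1/(d-1)$ come from three gauged copies of $T[U(n)]$. We show that the full moduli space is $\mathrm{Sym}^N(\mathbb C^4/\Gamma)$ and that the large $N$ free energy is that of $AdS_4\times S^7/\Gamma$. For the quaternion group the construction reproduces, at every $N$, the sphere partition function of the $\mathcal N=5$ theory $O(2N)_4\times Sp(2N)_{-2}$. We argue for the enhancement to $\mathcal N=5$ from branes, and exhibit monopole operators with the quantum numbers of the two extra supercurrents.

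## 1. Introduction and Concluding Remarks

Much of our knowledge of coincident M2-branes comes from Chern-Simons-matter theories. Building on [1, 2], Aharony, Bergman, Jafferis and Maldacena (ABJM) [3] found the $\mathcal N=6$ theory of M2-branes on $\mathbb C^4/\mathbb Z_k$. Hosomichi, Lee, Lee, Lee and Park [4] obtained an $\mathcal N=5$ theory from each Lie superalgebra allowed in [2]. They argued that $O(2N)_{2k}\times Sp(2N)_{-k}$ describes M2-branes on the orbifold by the binary dihedral group of order $4k$; see also [5]. The exceptional superalgebras were treated in [6], and the moduli spaces and dualities of these theories have been studied in [7, 8, 9].

The list of geometries is longer. Every finite $\Gamma\subset SU(2)$, acting diagonally on $\mathbb C^2\oplus\mathbb C^2$, preserves $\mathcal N\ge5$ [10]. No world-volume theory has been available for the three groups of type $E$. The survey [7] lists them without a field theory realization, and [9] sets them aside for the same reason. The exceptional superalgebras give only rank one theories with other moduli spaces [7]. Gauging $\Gamma$ in an $\mathcal N=8$ theory gives the right moduli space only for a single brane. The closest construction is the family of $\mathcal N=3$ affine $ADE$ quivers [11], but we will see that no choice of their levels gives $\mathbb C^4/\Gamma$.

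In this work we extend the correspondence of [3, 4] to the three missing groups. Each leg of the affine quiver is replaced by the theory of D3-branes ending on a single $(p,1)$ five-brane. This building block is due to Gaiotto and Witten [12]. It has been used in other brane systems [13, 14] and for M5-branes on Seifert manifolds [15]. For the resulting theories $\mathcal T_\Gamma(N)$ we derive the following.

1. The moduli space is $\mathrm{Sym}^N(\mathbb C^4/\Gamma)$, with no other branch.
2. The large $N$ saddle point of the sphere partition function gives $F=\frac{\pi}{3}\sqrt{2|\Gamma|}\,N^{3/2}$. The dependence on the trial $R$-charge also agrees with gravity.
3. For the quaternion group, the sphere partition function equals that of the theory of [4] for all $N$, up to a phase.
4. There are two gauge invariant monopole states with the quantum numbers needed to enhance $\mathcal N=3$ to $\mathcal N=5$.

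Two limitations should be stated. The theories are not Lagrangian in the strict sense, since both symmetries of $T[U(n)]$ are gauged. Also, we have no purely field-theoretic proof of the enhancement to $\mathcal N=5$. It follows from the identification with M2-branes, which rests, as in [3, 4], on a brane argument and on tests such as those above.

The theories are defined in Sec. 2. Vacua and monopole operators are treated in Sec. 3, and the partition function in Sec. 4. The brane argument is in Sec. 5, and none of the four results relies on it. The two longer computations are in the Appendix.

Some questions remain. A computation of the superconformal index would settle the enhancement. The monopole states of Sec. 3.3 exist for arbitrary ranks, which suggests that other ranks describe fractional M2-branes as in [5]. It would also be useful to solve the type $E$ matrix models at finite $N$.

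## 2. Chern-Simons Theories with Fractional Levels

We write $\mathrm{sh}\,z=2\sinh\pi z$, $\mathrm{ch}\,z=2\cosh\pi z$ and $D(x)=\prod_{i<j}\mathrm{sh}(x_i-x_j)$. The symbol $\doteq$ means equality up to a constant phase. All vector multiplets and levels are those of $\mathcal N=3$ theories.

### 2.1 Review of $T[U(n)]$

The $\mathcal N=4$ theory $T[U(n)]$ has symmetry $U(n)_H\times U(n)_C$, with moment maps $\mu_H$ and $\mu_C$. Couple the two factors to vector multiplets with scalars $\sigma$ and $\tau$. We use four known facts.

**(a)** In any vacuum the eigenvalues of $\sigma$ are paired with those of $\tau$. The moment map $\mu_H$ commutes with $\sigma$, and on each eigenspace of $\sigma$ its eigenvalues are the partner eigenvalues of $\tau$. The same holds with $(\mu_H,\sigma)$ and $(\mu_C,\tau)$ exchanged [12].

**(b)** Let $\sigma=\tau=\mu_C=0$, and let $\mu_H$ have Jordan blocks $\lambda_1\ge\lambda_2\ge\cdots$. At low energy there remain the moduli along the nilpotent orbit and the quiver [12]
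$$[U(n)_C]-U(n-\lambda_1)-U(n-\lambda_1-\lambda_2)-\cdots. \tag{2.1}$$

**(c)** The sphere partition function is [13, 16]
$$Z_T(x,y)\doteq\frac{\sum_{w\in S_n}(-1)^w e^{2\pi i\,x\cdot w(y)}}{D(x)D(y)}. \tag{2.2}$$

**(d)** For $k>0$, the theory $U(N_c)_k$ with $N_f$ fundamental hyper-multiplets has no supersymmetric vacuum if $N_c>N_f+k$. If $N_c=N_f+k$, it is trivially gapped and leaves a level $k$ Chern-Simons term for $U(N_f)$ [17].

### 2.2 The leg theory

Let $\mathcal L_p(n)$ be $T[U(n)]$ with $U(n)_C$ gauged at level $p>0$. Its flavor symmetry is $U(n)_H$.

**Vacua.** The equation for $\tau$ is $p\tau+\mu_C=0$. By (a), each eigenvalue $s$ of $\sigma$ is then paired with the eigenvalue $-s/p$ of $\tau$, and $\mu_C$ has no nilpotent part. Hence $\mu_H=-\sigma/p+\nu$, where $\nu$ is nilpotent and commutes with $\sigma$.

To find the allowed $\nu$, restrict to one eigenspace of $\sigma$ and shift its eigenvalue to zero. By (2.1), the group $U(n)_p$ has $n-\lambda_1$ flavors. By (d), supersymmetry is broken if $\lambda_1>p$. Therefore
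$$\mu_H=-\frac{\sigma}{p}+\nu,\qquad[\sigma,\nu]=0,\qquad\nu^p=0. \tag{2.3}$$
The first term is an effective level $-1/p$ for $U(n)_H$.

If $\lambda_1=p$, then (d) removes $U(n)_p$ and gives level $p$ to the next node, so the step can be repeated. For $n=pM$ and $\lambda=[p^M]$ it removes the whole quiver. Every point of this orbit $\mathcal O$ is thus a vacuum, with no degrees of freedom other than the moduli. The space of vacua is the closure $\overline{\mathcal O}=\{\nu^p=0\}$. It is also the Higgs branch of the chain [18]
$$[U(pM)]-U((p-1)M)-\cdots-U(2M)-U(M). \tag{2.4}$$

**Monopole line bundle.** Let $W$ be the rank $M$ bundle on $\mathcal O$ defined by the last node of (2.4), and turn on the flux $(1,\dots,1)$ in $U(n)_H$. The transverse theory is trivially gapped, so the ground states form an equivariant line bundle on $\mathcal O$.

The stabilizer of a point of $\mathcal O$ has reductive part $GL(M)$, so this bundle is a power of $\det W$. The center of $U(n)_H$ acts on $\det W$ with weight $M$, while the effective level gives the flux a charge $-n/p=-M$. The bundle is therefore
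$$(\det W)^{-1}. \tag{2.5}$$
In the same convention, an ordinary level $k$ for a node $V$ gives $(\det V)^k$.

**Partition function.** We insert (2.2), expand $D(y)$ by the Weyl denominator formula, and do the Gaussian integrals:
$$Z_{\mathcal L_p}(x)\doteq\frac1{D(x)}\int d^ny\;e^{i\pi py^2+2\pi ix\cdot y}D(y)\doteq p^{-n/2}\,e^{-i\pi x^2/p}\,\frac{D(x/p)}{D(x)}. \tag{2.6}$$

### 2.3 General construction

To each $\Gamma$ we assign an integer $d$ and a list $P$.

| $\Gamma$ | type | order | $d$ | $P$ |
|---|---|---|---|---|
| quaternion | $D_4$ | 8 | 2 | $(2,2,2)$ |
| binary tetrahedral | $E_6$ | 24 | 3 | $(3,3)$ |
| binary octahedral | $E_7$ | 48 | 4 | $(2,4)$ |
| binary icosahedral | $E_8$ | 120 | 6 | $(2,3)$ |

Each $p\in P$ divides $d$, and
$$\sum_{p\in P}\Big(1-\frac1p\Big)=1+\frac1d,\qquad h\equiv d(d-1)=\frac{|\Gamma|}4. \tag{2.7}$$
Let $G=\Gamma/\{\pm1\}$. The three orbifold points of $\mathbb P^1/G$ have as their orders the entries of $P$, together with $d-1$ in type $E$.

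Set $n=dN$ and $n'=(d-1)N$. The theory $\mathcal T_\Gamma(N)$ consists of

- the gauge group $U(n)_{|P|-1}\times U(n')_0$, with one bi-fundamental hyper-multiplet $(A,B)$;
- a leg $\mathcal L_p(n)$ attached to $U(n)$ for each $p\in P$;
- a leg $\mathcal L_{d-1}(n')$ attached to $U(n')$.

For example, with $T$ denoting a $T[U]$ link, the icosahedral theory is
$$\begin{array}{ccccccc}U(6N)_2&\overset{T}{\longleftrightarrow}&U(6N)_1&\overset{(A,B)}{\longleftrightarrow}&U(5N)_0&\overset{T}{\longleftrightarrow}&U(5N)_5\\&&\updownarrow{\scriptstyle T}&&&&\\&&U(6N)_3&&&&\end{array}$$
All microscopic levels are integers. By (2.3) and (2.7), the effective levels of $U(n)$ and $U(n')$ are $1/d$ and $-1/(d-1)$.

**Symmetries.** We denote the fluxes of these two groups by $m$ and $m'$, and the topological charge by $J=\sum m_i-\sum m'_a$.

To find the one-form symmetry, take a central element equal to $e^{2\pi i\alpha}$ in $U(n)$ and $U(n')$, and to $e^{2\pi i\beta_p}$, $e^{2\pi i\beta'}$ in the legs. It leaves all monopoles invariant when
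$$(|P|-1)\alpha+\sum_P\beta_p\;=\;\beta'\;=\;p\beta_p+\alpha\;=\;(d-1)\beta'+\alpha\;=\;0\mod1.$$
These equations force $\alpha=0$. The solutions form $\mathbb Z_2^2$, $\mathbb Z_3$, $\mathbb Z_2$ and the trivial group in the four cases. This is the character group of $\Gamma$, as it is for the theories of types $A$ and $D$ [7].

## 3. Moduli Space and Monopole Operators

We now show that the moduli space of $\mathcal T_\Gamma(N)$ is
$$\mathcal M=\mathrm{Sym}^N(\mathbb C^4/\Gamma). \tag{3.1}$$
As for ordinary Chern-Simons quivers [19], we first solve the vacuum equations and then add the dual photons.

### 3.1 Vacuum equations

Let $\sigma,\sigma'$ be the scalars of $U(n)$ and $U(n')$. By (2.3), the equations in a given complex structure are $\sigma A=A\sigma'$, $\sigma'B=B\sigma$, and
$$\frac\sigma d+\sum_{p\in P}\nu_p+AB=0,\qquad-\frac{\sigma'}{d-1}+\nu'-BA=0,\qquad\nu_p^{\,p}=\nu'^{\,d-1}=0. \tag{3.2}$$
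They split over the eigenvalues $s$ of $\sigma$ and $\sigma'$. These are $SO(3)_R$ triplets, and we choose the complex structure generically with respect to them.

Suppose $s\neq0$ has multiplicities $(a,b)$. The traces of (3.2) give $a/d=b/(d-1)$, so $(a,b)=j(d,d-1)$ for an integer $j$. By subtraction, the same holds for $s=0$.

In such a block, represent each nilpotent matrix by its chain (2.4). The chains and the two gauge nodes form the affine Dynkin diagram of $\Gamma$ with dimension vector $j\delta$, where $\delta$ is the null root. For $E_8$ and $j=1$, for instance, the central node has rank 6 and the arms are $(3)$, $(4,2)$ and $(5,4,3,2,1)$.

Equations (3.2) are the moment map equations of this quiver. The Fayet-Iliopoulos parameter is $s\kappa$, where $\kappa$ is the linear functional on the root lattice
$$\kappa(\alpha)=\frac{a(\alpha)}d-\frac{b(\alpha)}{d-1},\qquad\kappa(\delta)=0. \tag{3.3}$$
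Here $a(\alpha)$ and $b(\alpha)$ are the coefficients of $\alpha$ at the two gauge nodes.

The quotient with dimension vector $\delta$ is an ALE space $Y_s$ [20]. The quotient with dimension vector $j\delta$ is $\mathrm{Sym}^jY_s$ [21]. Every vacuum is therefore an unordered set of $N$ points of $\bigcup_sY_s$.

At a generic vacuum $U(1)^N$ is unbroken. Each factor has effective level $d\cdot\frac1d-(d-1)\cdot\frac1{d-1}=0$, so it supplies a dual photon. Thus $\mathcal M=\mathrm{Sym}^NX$, where $X$ is the moduli space for $N=1$.

### 3.2 A single M2-brane

We use the following properties of ALE quotients [20]. The second homology of the minimal resolution is the affine root lattice modulo $\delta$. The singular points are given by the roots on which the Fayet-Iliopoulos parameter vanishes. The complex parameter ranges over the Cartan subalgebra $\mathfrak h$, and the resulting family is the pull-back of the semi-universal deformation of $\mathbb C^2/\Gamma$, whose base is $\mathfrak h/\mathrm{Weyl}$.

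**The base.** If $\kappa(\alpha)=0$, then for some $j$ the vector $\alpha-j\delta$ vanishes at both gauge nodes. So $\ker\kappa$ is spanned by the simple roots inside the legs. It has corank one and consists of three components $A_{p-1}$, one for each orbifold point of $\mathbb P^1/G$.

Move $\kappa$ to the dominant Weyl chamber. It then vanishes on all simple roots of the finite diagram but one. Removing that node leaves three components, so it is the trivalent node. The values of $\kappa$ on the lattice fill $\frac1h\mathbb Z$, so its value on this node is $1/h$. Hence for real $s\ne0$ the space $Y_s$ contains a single compact curve $C$, and
$$\kappa(C)=\pm1/h. \tag{3.4}$$

Now let $\phi,\tilde\phi$ be the two $\Gamma$-doublets of coordinates on $\mathbb C^4$, and let $\mathbb C^*$ act on them with weights $\pm1$. The quotient is the conifold $Q$. The function $\phi\wedge\tilde\phi$ makes $Q/G$ a one-parameter deformation of $\mathbb C^2/\Gamma$. This function has the same scaling weight as the coordinates on $\mathfrak h$, so the deformation is induced from a line in $\mathfrak h$.

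Its generic fiber is $(SL(2,\mathbb C)/\mathbb C^*)/G$, which has the same three singular points $A_{p-1}$. By the argument just given, the line is Weyl conjugate to $\mathbb C\kappa$. Therefore
$$\bigcup_{s\in\mathbb C}Y_s\cong Q/G, \tag{3.5}$$
and $C$ is the curve $\mathbb P^1/G$ of its small partial resolution.

**The dual photon.** A chiral monopole operator with flux $J(1^d;1^{d-1})$ is a section of $L^J$, where $L$ is a line bundle on the smooth part of (3.5). By (2.5),
$$L=(\det V)^{|P|-1}\otimes\bigotimes_{\rm legs}(\det W)^{-1},$$
with $V$ the bundle of the central node. On the minimal resolution its first Chern class is the functional
$$k(\alpha)=(|P|-1)\,a(\alpha)-\sum_{\rm legs}\alpha_{\rm end}, \tag{3.6}$$
where $\alpha_{\rm end}$ is the coefficient at the last node of the leg. Two properties follow.

First, $k$ takes the values $(0,\dots,0,-1)$ on the chain of curves that resolves an $A_{p-1}$ point. The holonomy of $L$ around that point therefore has order exactly $p$.

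Second, the pull-back of $C$ to the minimal resolution is a rational class orthogonal to these chains. Orthogonality makes its coefficients linear along each leg. So $\alpha_{\rm end}=a/p$ for $p\in P$, and $\alpha_{\rm end}=b/(d-1)$ on the remaining leg. On such a class $k=\kappa$, and by (3.4) $L$ has degree $\pm1/h$ on $C$.

These two properties determine $L$. The group $(\mathbb C^*\times\Gamma)/\{\pm1\}$ acts on $\mathbb C^4$ freely in codimension one. Line bundles on the smooth part of $Q/G$ are therefore labelled by its characters $(q,\chi)$, and their sections are the semi-invariant polynomials. The degree on $\mathbb P^1/G$ is $q/|G|=q/2h$. Hence $q=2$, up to exchanging $\phi$ and $\tilde\phi$, and $\chi$ is a character of $G$.

Let $\gamma_1,\gamma_2,\gamma_3$ be the rotations by $2\pi/p_i$ about the three orbifold points, with $\gamma_1\gamma_2\gamma_3=1$. The holonomies of $L$ are $e^{2\pi i/p_i}\chi(\gamma_i)$. A non-trivial $\chi$ always makes one of them trivial:

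- For $G=\mathbb Z_2^2$ or $S_4$, it equals $-1$ on a generator of order two.
- For $G=A_4$, it equals $e^{-2\pi i/3}$ on one of the two generators of order three.
- For $G=A_5$, there is no non-trivial character.

By the first property, $\chi=1$. No charged field becomes massless at generic points of $Y_0$, so monopole operators multiply as sections do. The ring of functions on $X$ is then
$$\bigoplus_{J\in\mathbb Z}H^0(L^J)=\mathbb C[\phi,\tilde\phi]^\Gamma, \tag{3.7}$$
where $\phi$ and $\tilde\phi$ have $J=\pm\frac12$. So $X=\mathbb C^4/\Gamma$, which establishes (3.1).

As a check, the lowest section of (2.5) uses each of the $p-1$ links of (2.4) $M$ times, so it has dimension $M(p-1)/2$. By (2.7), the sum over the legs is $d-\frac12$. One bi-fundamental cancels the remaining charge, so the lightest operator with $J=1$ has dimension $d$. This matches Klein's lowest invariants, of degree $2d=4,6,8,12$.

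**Why integer levels fail.** In an ordinary affine quiver the functionals $k$ and $\kappa$ coincide. The bundle $L$ then has trivial holonomy at each singular point of $Y_s$, and $X$ is singular above that point. For non-abelian $\Gamma$, the space $\mathbb C^4/\Gamma$ has only one tri-holomorphic $U(1)$. Its quotients have singular points, although $\mathbb C^4/\Gamma$ is smooth away from the origin. So no ordinary affine quiver gives this orbifold.

### 3.3 Extra supercurrents

Following [22], we look for the extra supercurrents among monopole states on $S^2\times\mathbb R$. Take
$$m=(d,0,\dots,0),\qquad m'=(d-1,0,\dots,0),\qquad J=1. \tag{3.8}$$
In the leg $\mathcal L_p(n)$, the Gauss law is solved by the gauge flux $-m/p$. This is integral because $p$ divides $d$.

The corresponding state of $T[U(n)]$ is explicit in its quiver description. All internal fluxes vanish, and the quarks charged under $m$ contribute $(n-1)d/2$ to the $R$-charge. The flux $-m/p$ requires a dressing by the $(d/p)$-th power of the determinant of the other quarks, which adds $(n-1)d/2p$. The vector multiplet of $U(n)_p$ adds $-(n-1)d/p$. The leg thus supplies a scalar with electric charge $-m/p$ and $R=\frac12(1-\frac1p)(n-1)d$. The leg on $U(n')$ works in the same way.

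Adding the two central vector multiplets and the bi-fundamental, and using (2.7), we find
$$2R=-(d-1)(n-1)-d(n'-1)+\big[1+d(n'-1)+(d-1)(n-1)\big]=1. \tag{3.9}$$
The electric charges are $+1$ and $-1$ under the two $U(1)$'s that carry the flux. They are cancelled by one bi-fundamental scalar. This scalar feels one unit of flux, so its lowest mode has spin $\frac12$. The result is a gauge invariant BPS state with
$$\Delta=\tfrac32,\qquad j=\tfrac12,\qquad R=1,\qquad J=1. \tag{3.10}$$
Reversing the fluxes gives a second one with $J=-1$.

These are the quantum numbers of the BPS state in an $\mathcal N=2$ conserved current multiplet. In an $\mathcal N=3$ theory such a multiplet belongs either to a flavor multiplet or to an extra supercurrent multiplet [23]. A flavor multiplet would contain a chiral operator with $\Delta=1$ and $J=\pm1$, and there is no such function on (3.1). If the two states remain BPS at the fixed point, they therefore enlarge $SO(3)_R\times U(1)_J$ to $SO(5)_R$.

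They could be lifted only by pairing with scalars of dimension two and $J=\pm1$. In type $E$, the uniform fluxes of Sec. 3.2 give scalars with $J=\pm1$ only from dimension $d\ge3$. We have not excluded a partner in every other flux sector, so this is evidence for the enhancement and not a proof.

## 4. Sphere Partition Function

### 4.1 General form and large $N$ limit

Localization [24] and (2.6) reduce the partition function to a two-matrix model. For the trial $R$-charge $R+\epsilon J$,
$$Z\doteq\frac{c_N}{n!\,n'!}\int d^nx\,d^{n'}y\;e^{i\pi\left(\frac{x^2}d-\frac{y^2}{d-1}\right)-2\pi\epsilon\left(\sum x_i-\sum y_a\right)}\;\frac{D(x)^{2-|P|}\prod_{p\in P}D\!\left(\frac xp\right)\,D(y)\,D\!\left(\frac y{d-1}\right)}{\prod_{i,a}\mathrm{ch}(x_i-y_a)}, \tag{4.1}$$
where $c_N=(d-1)^{-n'/2}\prod_Pp^{-n/2}$.

The long-range forces cancel because of (2.7), so the method of [25] applies. The saddle point is constructed in Appendix A.1, uniformly in $\Gamma$. For $|\epsilon|<1$ it gives
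$$F=-\log|Z|=\frac\pi3\sqrt{2|\Gamma|}\,(1-\epsilon^2)\,N^{3/2}+\cdots. \tag{4.2}$$

Supergravity on $AdS_4\times S^7/\Gamma$ gives
$$F=\frac{4\pi}3\sqrt{2|\Gamma|\,\Delta_1\Delta_2\Delta_3\Delta_4}\;N^{3/2},$$
where $\Delta_i$ are the $R$-charges of the coordinates of $\mathbb C^4$ [25, 26]. By (3.7) these are $(1\pm\epsilon)/2$, each twice. The two expressions agree.

### 4.2 $D_4$ example

For the quaternion group the M2-brane theory is known [4, 5], so the construction can be tested at finite $N$. In Appendix A.2 we show that, at $\epsilon=0$,
$$Z[\mathcal T_{D_4}(N)]\doteq Z[O(2N)_4\times Sp(2N)_{-2}]\qquad\text{for all }N. \tag{4.3}$$
The equality includes the normalization, which selects $O(2N)$ rather than $SO(2N)$. For $N=1$ both sides have modulus $1/16\pi$.

The two descriptions display different symmetries. The right-hand side has manifest $\mathcal N=5$ supersymmetry. The left-hand side has a manifest $S_3$ permuting the three legs, which matches the outer automorphisms of the quaternion group.

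## 5. IIB Five-branes and M2-branes on Orbifolds

This section gives the string theory argument that leads to $\mathcal T_\Gamma(N)$.

**Reduction to Type IIA.** The circle $U(1)_J$ acts on $\mathbb C^4/\Gamma$ with no fixed point other than the origin. Reducing along it gives $N$ D2-branes on the spaces $Y_s$, fibered over $s\in\mathbb R^3$, with two-form flux $c_1(L)$ and no D6-branes. D2-branes on an ALE space carry the affine quiver, and the flux induces Chern-Simons terms [19]. Here the flux calls for the fractional levels (3.3).

**The orbifold points.** Near an $A_{p-1}$ point of $Y_s$, the ordinary quiver describes M-theory on $\mathbb C^2/\mathbb Z_p\times S^1$. Our geometry is instead the smooth space $(\mathbb C^2\times S^1)/\mathbb Z_p$. Both are torus fibrations over $\mathbb R^3$, with fiber spanned by the Hopf circle and the M-theory circle.

In the first geometry the cycle $(1,0)$ degenerates with multiplicity $p$. The Type IIB dual has $p$ NS5-branes, and D3-branes ending on them in equal groups give the chain (2.4). In the second, the primitive cycle $(p,\pm1)$ degenerates once. The dual has a single five-brane with NS charge $p$ and unit D5 charge, and D3-branes ending on it give $\mathcal L_p(n)$ [12].

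We therefore replace the three chains by leg theories and fix the remaining integer levels by matching (3.3). The result is $\mathcal T_\Gamma(N)$. The reduction keeps only the supercharges neutral under $U(1)_J$. The other two carry D0-brane charge $\pm1$, in agreement with (3.10).

## Appendix A. Details of Computation

### A.1 The large $N$ saddle point

**The functional.** As in [11, 25], we place the eigenvalues on $d$ and $d-1$ branches with a common density $\rho(\xi)$:
$$x=N^{1/2}\xi+iu_I(\xi),\qquad y=N^{1/2}\xi+iv_K(\xi).$$
Let $w=\bar u-\bar v$ be the difference of the averages over the branches. The exponential in (4.1) contributes $2\pi N^{3/2}\int\xi\rho\,(w+\epsilon)$ to $F$.

At large separation, the pairs $xx$, $yy$ and $xy$ contribute terms linear in the distance, with relative coefficients $-\frac{d-1}d$, $-\frac d{d-1}$ and $1$. These cancel in the sum over branches.

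The remainder is local. Let $\mathsf B$ be the second Bernoulli polynomial, extended periodically, so that $\sum_{k\ge1}k^{-2}\cos2\pi k\theta=\pi^2\mathsf B(\theta)$. Expanding the logarithms, we find the following contributions to the coefficient of $N^{3/2}\rho^2$:
$$D(x/p):\quad\frac\pi2\sum_{I,I'}p\,\mathsf B\Big(\frac{u_I-u_{I'}}p\Big),\qquad\quad(A,B):\quad-\pi\sum_{I,K}\mathsf B\big(u_I-v_K+\tfrac12\big).$$
Write
$$p\,\mathsf B(t/p)=\frac{t^2}p+\frac p6-g_p(t),\qquad\mathsf B(t+\tfrac12)=t^2-\frac1{12}-f(t).$$
The functions $g_p$ and $f$ are even, piecewise linear and zero at the origin. For $t>0$ their slopes are $1+2\lfloor t/p\rfloor$ and $2\lfloor t+\frac12\rfloor$.

By (2.7), the quadratic terms add up to $-\pi hw^2$. The constants add up to $\frac{\pi d^2}{12}\big(d+1+\sum_P(p-1)\big)$, which equals $\pi h$ in all four cases. Hence
$$F=N^{3/2}\int d\xi\,\Big[2\pi\xi\rho\,(w+\epsilon)+\pi\rho^2\big(h-hw^2+\Phi\big)\Big], \tag{A.1}$$
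$$\Phi=\sum_{I,K}f(u_I-v_K)-\sum_{I<I'}g(u_I-u_{I'})-\sum_{K<K'}\tilde g(v_K-v_{K'}),$$
where $g=\sum_Pg_p+(2-|P|)g_1$ and $\tilde g=g_1+g_{d-1}$.

In type $E$, inspection gives $\sum_P\lfloor i/p\rfloor=i-1$ for $1\le i\le d-2$. So in all four cases the slopes on the interval $(i,i+1)$, for $0\le i\le d-2$, are
$$g'=2\max(i,1),\qquad\tilde g'=2(i+1). \tag{A.2}$$

**The branches.** For $0\le w\le\frac12$ we take $u_I=w$ and $v_K=0$, up to a common shift. Then $\Phi=0$.

At $w=\frac12$ the branches reach the poles of the hyper-multiplet. Eigenvalues can bind at a pole, where exponentially small displacements supply the constraint force [25]. All branches have the same density, so each $y$-branch binds one $x$-branch and the remaining $x$-branch moves on. The same behavior was found for the ordinary $D_4$ quiver in [11].

The solution then passes through stages $j=0,\dots,d-2$, each parametrized by $e\in[0,1]$. At stage $j$ there are $d-1-j$ bound pairs at $(u,v)=(\frac12,0)$, and one bound string
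$$u=e+\tfrac12+i\quad(0\le i\le j),\qquad v=e+i\quad(0\le i<j).$$
At $e=1$ the string meets the next pole and absorbs one pair, which starts stage $j+1$. During stage $j$ we have $dw/de=(d-1-j)/h$. These increments sum to $\frac12$, so the last stage ends at $w=1$.

Only the interactions between the string and the pairs depend on $e$. By (A.2),
$$\frac1{d-1-j}\frac{d\Phi}{de}=\sum_{i=0}^j2(i+1)+\sum_{i=0}^{j-1}2i-\sum_{i=0}^j2\max(i,1)-\sum_{i=0}^{j-1}2(i+1).$$
The right-hand side is $(j+1)(j+2)+j(j-1)-[2+j(j+1)]-j(j+1)=0$. So $\Phi=0$ along the whole path.

The other unconstrained directions are the common shift, on which nothing depends, and the separation of coincident branches or pairs, which is stationary by symmetry. Negative $w$ follows by reflection. The free energy thus depends only on the branch averages. The analogous property was conjectured for ordinary affine quivers in [11].

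**Extremization.** Set $\Phi=0$ in (A.1) and impose $\int\rho=1$ with a multiplier $\Lambda$. The equations for $w$ and $\rho$ give
$$w=\frac\xi{h\rho},\qquad\rho=\frac{\Lambda-2\pi\epsilon\xi}{2\pi h}.$$
The support ends where $w=\pm1$, at $\xi=\pm\frac{\Lambda}{2\pi(1\pm\epsilon)}$. The normalization then fixes $\Lambda=\pi\sqrt{2h}\,(1-\epsilon^2)$. Substituting back gives $F=\frac23\Lambda N^{3/2}$. With $h=|\Gamma|/4$, this is (4.2).

### A.2 The $D_4$ case

We use the Fermi gas method [27], in forms developed for $D$-type quivers and orthosymplectic theories [28]. A related identity for $\Gamma=\mathbb Z_4$ was obtained in [29].

Let $[\hat x,\hat p]=i/2\pi$, and let $\Pi_\pm$ project onto even and odd functions. Define
$$U=\hat p,\qquad S=\hat p-2\hat x,\qquad V=\hat p-4\hat x.$$
The kernel $\tanh\pi(X-X')$ is the operator $\mathsf A=-2i/\mathrm{sh}\,\hat p$, with the principal value understood. The kernels $1/\mathrm{ch}(X-X'\mp\frac i4)$ are the operators $f_\pm=e^{\pm\pi\hat p/2}/\mathrm{ch}\,\hat p$. Conjugation by $e^{i\pi k\hat x^2}$ sends $\hat p$ to $\hat p-k\hat x$. In the generating functions $\Xi=\sum_Nz^NZ(N)$ we drop phases that depend only on $N$.

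**The orthosymplectic side.** The matrix model is
$$Z=\frac1{(2^NN!)^2}\int d^NX\,d^NY\,e^{4\pi i(X^2-Y^2)}\prod_a\mathrm{sh}^2(2Y_a)\,\left(\det\frac1{\mathrm{ch}(X_i-Y_a)\,\mathrm{ch}(X_i+Y_a)}\right)^2,$$
where the remaining one-loop factors have been combined by the Cauchy determinant. We have
$$\frac{\mathrm{sh}\,2Y}{\mathrm{ch}(X-Y)\,\mathrm{ch}(X+Y)}=\tfrac12\big[\tanh\pi(X+Y)-\tanh\pi(X-Y)\big].$$
This is the kernel of $-\mathsf A\Pi_-$, whose transpose is $\mathsf A\Pi_+$. Therefore $\Xi=\det(1+z\rho_O)$, with
$$\rho_O=-\tfrac14\,e^{4\pi i\hat x^2}\mathsf A\,e^{-4\pi i\hat x^2}\mathsf A\,\Pi_+=\frac1{\mathrm{sh}\,V}\,\frac1{\mathrm{sh}\,U}\,\Pi_+. \tag{A.3}$$

**The fractional level side.** Set $x=2X$ and $y=2Y$ in (4.1). The Jacobian cancels $c_N=2^{-3N}$. Schur's Pfaffian gives
$$\frac{D(X)^2}{D(2X)}=\prod_{i<j}\tanh\pi(X_i-X_j)=\mathrm{Pf}\,\mathsf A(X_i,X_j).$$
Next we use $\mathrm{ch}\,2t=\mathrm{ch}(t+\frac i4)\,\mathrm{ch}(t-\frac i4)$. The Cauchy determinant for the $2N$ points $Y_a\pm\frac i4$ gives
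$$\frac{D(X)\,D(2Y)^2}{\prod_{i,a}\mathrm{ch}(2X_i-2Y_a)}\doteq2^{-N}\det\big[f_+(X_i,Y_a),\,f_-(X_i,Y_a)\big].$$
By de Bruijn's formula, the $Y$ integral with its factor $1/N!$ turns this determinant into $\mathrm{Pf}\,\mathsf K$, where
$$\mathsf K=f_+e^{-4\pi i\hat x^2}f_+-f_-e^{-4\pi i\hat x^2}f_-.$$

The remaining integral of two Pfaffians has generating function $\Xi=\det(1+z\rho_D)^{1/2}$, with
$$\rho_D\doteq\tfrac12\,e^{2\pi i\hat x^2}\mathsf A\,e^{2\pi i\hat x^2}\,\mathsf K\doteq\frac1{\mathrm{sh}\,S}\,\frac1{\mathrm{ch}\,V}\,\mathrm{sh}\,S\,\frac1{\mathrm{ch}\,U}. \tag{A.4}$$
The last step uses $e^{\pm\pi V/2}e^{\pm\pi U/2}=e^{-i\pi/4}e^{\pm\pi S}$.

Both $\mathsf A$ and $\mathsf K$ are antisymmetric and odd under parity. Transposition and cyclicity then give $\mathrm{Tr}\,\rho_D^\ell\Pi_+=\mathrm{Tr}\,\rho_D^\ell\Pi_-$ for all $\ell$. Hence $\Xi=\det(1+z\rho_D\Pi_-)$.

**Comparison.** We have $[S,U]=-i/\pi$ and $[S,V]=i/\pi$, so $e^{\pm\pi S/2}$ shifts $U$ and $V$ by half-integer imaginary amounts. The identity
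$$\frac1{\mathrm{ch}(t\mp\frac i2\pm i0)}=\pm\frac i{\mathrm{sh}\,t}+\frac12\delta(t)$$
then gives
$$\mathrm{ch}\tfrac S2\;\frac1{\mathrm{ch}\,U}=\frac i{\mathrm{sh}\,U}\,\mathrm{sh}\tfrac S2+\tfrac12\,\delta(U)\,\mathrm{ch}\tfrac S2,\qquad\frac1{\mathrm{ch}\,V}\,\mathrm{sh}\tfrac S2=\mathrm{ch}\tfrac S2\;\frac i{\mathrm{sh}\,V}+\tfrac12\,\mathrm{sh}\tfrac S2\;\delta(V).$$
The states with $U=0$ and $V=0$ are even, so both delta terms vanish on odd functions.

Write $\mathrm{sh}\,S=\mathrm{sh}\frac S2\,\mathrm{ch}\frac S2$ in (A.4) and apply the two identities in turn. Each acts on an odd function, and we obtain
$$\rho_D\Pi_-\doteq\big(\mathrm{sh}\tfrac S2\big)^{-1}\,\frac1{\mathrm{sh}\,V}\,\frac1{\mathrm{sh}\,U}\,\Pi_+\;\mathrm{sh}\tfrac S2=\big(\mathrm{sh}\tfrac S2\big)^{-1}\rho_O\;\mathrm{sh}\tfrac S2.$$
The two Fredholm determinants therefore agree up to a phase of $z$, which gives (4.3).
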